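\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\G}{\mathscr G}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title{The Simple Modules of a Locally Finite Inverse Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field and $S$ an inverse semigroup. Steinberg identified $KS$ with the algebra of the universal groupoid of $S$ and showed that the simple modules satisfying a certain finiteness condition are those induced from isotropy groups. We classify all simple modules, up to locally inner automorphisms, when $S$ is countable and locally finite and the orders of its finite subgroups are invertible in $K$. The annihilator and the endomorphism algebra form a complete invariant, whose range we determine.

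If moreover $K$ is algebraically closed, then every simple module is an induced module twisted by an automorphism. In fact, the isomorphism with the groupoid algebra can be chosen so that any prescribed countable set of simple modules is induced. Conversely, when the isotropy group algebras are von Neumann regular, this description of the simple modules forces $S$ to be locally finite. Examples show that the hypotheses of countability, algebraic closure and characteristic are all needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\'Etale groupoids have become a standard tool in the study of inverse semigroup algebras. The starting point is Steinberg's theorem~\cite{St10} that the algebra $KS$ of an inverse semigroup $S$ is isomorphic to the convolution algebra of Paterson's universal groupoid $\G(S)$~\cite{Paterson}; see~\cite{Kud} for an extension to restriction semigroups. From it Steinberg deduced a classification of the \emph{spectral} simple modules, those containing a common eigenvector for the idempotents of $S$. They are exactly the modules induced from simple modules over the isotropy groups of $\G(S)$.

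This accounts for the finite dimensional simple modules, and for all simple modules if the idempotents satisfy the descending chain condition. In general there are others, even when $S$ is locally finite. They have been studied mainly for Leavitt path algebras~\cite{AN,KN,PR}, where Kuroda and Nam~\cite{KN} produced new simple modules by twisting spectral ones with automorphisms. The general results that we know of concern only annihilators. Every primitive ideal is the annihilator of an induced module~\cite{St21}, although the inducing module cannot always be taken simple~\cite{EH}. One would like to describe the modules themselves, and it is natural to ask whether induction followed by twisting produces all of them. We prove that it does for locally finite inverse semigroups, and that in a precise sense it goes no further.

Suppose that $S$ is countable and locally finite and that the orders of its finite subgroups are invertible in the field $K$. By~\cite{SvW}, these are the countable inverse semigroups for which $KS$ is von Neumann regular. Our main result, Theorem~\ref{main}, classifies all simple $KS$-modules up to twisting by locally inner automorphisms. A complete invariant consists of the annihilator $P$ and the endomorphism algebra, viewed as an algebra over the extended centroid of $KS/P$. We also determine which invariants occur. If $K$ is algebraically closed, then the annihilator alone suffices and \emph{every simple module is the twist of an induced module}. Moreover, one automorphism serves for any countable set of simple modules. Thus Steinberg's isomorphism $KS\cong K\G(S)$ can be replaced by one under which all these modules are spectral. For an arbitrary countable $S$ there is a version for each irreducible representation whose image has a non-zero locally semisimple ideal (Corollary~\ref{anyS}).

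In the other direction, we show that an inverse semigroup that is not locally finite always has a simple module that is not flat. It follows that, among countable inverse semigroups whose isotropy group algebras are von Neumann regular, local finiteness is \emph{equivalent} to every simple module being a twist of a spectral one (Theorem~\ref{converse}). We do not have a criterion for arbitrary isotropy groups, and we do not classify the non-spectral modules up to isomorphism.

The idea behind the proof comes from operator algebras. Powers~\cite{Powers} showed that the automorphisms of a UHF algebra act transitively on its pure states. This was extended to AF algebras by Bratteli~\cite{Bratteli}, to sequences of states in~\cite{FKK} and to separable $C^*$-algebras in~\cite{KOS}. We borrow their back-and-forth scheme. The place of Kadison transitivity is taken by the density theorem, averaging over a separability element and a lemma of Bass. The endomorphism algebra is an invariant with no counterpart in the analytic theory.

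Section~\ref{s:prelim} recalls the results of~\cite{St10} and records two facts about supports. Section~\ref{s:twist} classifies the simple modules of a locally separable algebra up to locally inner automorphisms. Section~\ref{s:irreps} applies this first to ample groupoids and then to inverse semigroups, proves the converse and closes with examples.

\section{Ample groupoids and induced modules}\label{s:prelim}
Throughout, $K$ is a field and algebras are $K$-algebras, not necessarily unital. We write $A^1$ for the algebra $A$ with an identity adjoined. Modules are left modules with $AM=M$. We regard them as unital $A^1$-modules, and flatness and tensor products over $A$ refer to $A^1$. Unadorned tensor products are over $K$.

Our notation for groupoids is that of~\cite{St10}. An \emph{ample groupoid} $\G$ is an \'etale groupoid, not necessarily Hausdorff, whose unit space $\G^0$ is Hausdorff with a basis of compact open sets. A \emph{slice} is an open set on which the domain and range maps $d,r$ are injective. The algebra $K\G$ is spanned by the characteristic functions $\chi_U$ of compact slices, and its convolution product satisfies $\chi_U\chi_V=\chi_{UV}$. An element of $K\G$ has finite support on each fiber of $d$ or $r$. If $\G$ is second countable, then $K\G$ has countable dimension and all orbits are countable.

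For $x\in\G^0$, let $\mathscr N_x$ be the set of compact open neighborhoods of $x$ in $\G^0$, let $G_x$ be the isotropy group and put $L_x=d\inv(x)$. The module induced from a $KG_x$-module $V$ is $\Ind_x(V)=KL_x\otimes_{KG_x}V$.

\begin{Def}[Spectral module]
A $K\G$-module $M$ is \emph{spectral} if there are $x\in\G^0$ and $0\neq m\in M$ with $\chi_Um=m$ for all $U\in\mathscr N_x$.
\end{Def}

Let $S$ be an inverse semigroup with semilattice of idempotents $E$. Denote by $\wh E$ the space of non-zero homomorphisms $\p\colon E\to\{0,1\}$ and put $D(e)=\{\p\mid\p(e)=1\}$. An element $s\in S$ maps $D(s^*s)$ onto $D(ss^*)$ by $(s\p)(e)=\p(s^*es)$. The \emph{universal groupoid} $\G(S)$ is the groupoid of germs $[s,\p]$ of this action, where $[s,\p]=[t,\p]$ means that $\p\in D(u^*u)$ for some $u\leq s,t$. It is ample, and it is second countable if $S$ is countable. Let $\p_e$ be the characteristic function of $\{f\in E\mid f\geq e\}$. The germs at $\p_e$ of the elements $s$ with $s^*s=e$ are distinct, and the isotropy group at $\p_e$ is the maximal subgroup of $S$ at $e$.

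\begin{Thm}[Steinberg~\cite{St10}]\label{steinberg}
Let $S$ be an inverse semigroup and $\G$ an ample groupoid.
\begin{enumerate}
\item Sending $s$ to the characteristic function of $\{[s,\p]\mid\p\in D(s^*s)\}$ defines an isomorphism $\Theta\colon KS\to K\G(S)$.
\item The functors $\Ind_x$ are exact and fully faithful. The spectral simple $K\G$-modules are the modules $\Ind_x(V)$ with $V$ simple, and those induced from distinct orbits are not isomorphic.
\end{enumerate}
\end{Thm}

Unless we say otherwise, $KS$ is identified with $K\G(S)$ by $\Theta$. The next two lemmas are elementary parts of the sheaf-theoretic description of modules, for which see~\cite{St21}.

\begin{Lemma}\label{vanish}
If $a\in K\G$ vanishes on $r\inv(x)$, then $\chi_Ua=0$ for some $U\in\mathscr N_x$. Consequently, the right module $Kr\inv(x)$ is the direct limit of the modules $\chi_UK\G$ with $U\in\mathscr N_x$. Dually, $KL_x\cong\varinjlim K\G\chi_U$, and so $KL_x$ is a flat $K\G$-module.
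\end{Lemma}
\begin{proof}
Write $a=\sum c_i\chi_{U_i}$ with the $U_i$ compact slices. Choose $U\in\mathscr N_x$ disjoint from each $r(U_i)$ that misses $x$, and contained in each $r(U_i\cap U_j)$ that contains $x$. Then $UU_i$ is empty unless $U_i$ contains an arrow $g$ with range $x$, in which case $UU_i$ depends only on $g$. The coefficients belonging to a given $g$ add up to $a(g)=0$. Thus $\chi_Ua=0$.

Restriction to $r\inv(x)$ therefore embeds the direct limit in $Kr\inv(x)$. It is onto since every arrow lies in a compact slice. Finally, each $K\G\chi_U$ is projective.
\end{proof}

The \emph{support} of an element $m$ of a $K\G$-module is
\[\supp(m)=\{x\in\G^0\mid\chi_Um\neq0\ \text{for all}\ U\in\mathscr N_x\}.\]

\begin{Lemma}\label{support}
If $0\neq m\in M$, then $\supp(m)$ is compact and non-empty. It is uncountable if $M$ is not spectral.
\end{Lemma}
\begin{proof}
The support is closed. A compact open set $W\subseteq\G^0$ missing it is a finite disjoint union of compact open sets $U$ with $\chi_Um=0$, and so $\chi_Wm=0$. Since $m=\chi_Wm$ for some compact open $W\subseteq\G^0$, the first statement follows.

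A non-empty countable compact Hausdorff space has an isolated point. If $W\cap\supp(m)=\{x\}$ with $W\in\mathscr N_x$, then $\chi_{W\setminus U}m=0$ for all $U\in\mathscr N_x$. Hence every such $\chi_U$ fixes $\chi_Wm\neq0$, and $M$ is spectral.
\end{proof}

\section{Twisting simple modules}\label{s:twist}
A finite dimensional unital algebra $B$ is \emph{separable} if there is an element $\sum x_k\otimes y_k\in B\otimes B$ with
\begin{equation}\label{separable}
\sum x_ky_k=1,\qquad \sum bx_k\otimes y_k=\sum x_k\otimes y_kb\quad(b\in B).
\end{equation}
In this case $B\otimes\Delta$ is semisimple artinian for every division algebra $\Delta$. Over a perfect field, separable is the same as semisimple. We call an algebra \emph{locally separable} if each finite subset lies in a finite dimensional separable subalgebra.

\begin{Def}[Conjugate modules]
An automorphism $\alpha$ of $A$ is \emph{locally inner} if on each finite subset it agrees with conjugation by a unit of $A^1$. The \emph{twist} $N^\alpha$ of a module $N$ is the space $N$ with the action $a\cdot n=\alpha(a)n$. Modules $M$ and $N$ are \emph{conjugate} if $M\cong N^\alpha$ for some locally inner $\alpha$.
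\end{Def}

The locally inner automorphisms form a group, and they preserve every ideal.

Fix for this section a locally separable algebra $A$ of countable dimension. Then $A^1$ is the union of an ascending chain of finite dimensional separable subalgebras containing $1$. In this section we call a subalgebra \emph{good} if it is finite dimensional, is separable and contains $1$.

\subsection{The invariants}
Let $M$ be a simple module with annihilator $P$, and let $\Delta=\End_A(M)$, acting on the left. Fix $0\neq m\in M$. Then $\Delta^{\mathrm{op}}$ is a quotient of the subalgebra $\{a\in A^1\mid am\in\Delta m\}$. So the division algebra $\Delta$ is locally finite dimensional and of countable dimension over $K$. We call such division algebras \emph{admissible}. If $K$ is algebraically closed, the only one is $K$.

The annihilator of $M$ in $A^1$ is $\{c\mid cA\subseteq P\}$, so the image $R=R_P$ of $A^1$ in $\End_K(M)$ depends only on $P$. It contains $A/P$ as a non-zero ideal, and its faithful simple modules are the simple $A$-modules with annihilator $P$. We recall two standard facts~\cite[Chapter~5]{Bresar}. The socle of $R$, or equivalently of $A/P$, is non-zero if and only if some element acts on $M$ with finite non-zero rank over $\Delta$. In that case $M$ is the only simple module with annihilator $P$.

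The \emph{extended centroid} $Z=Z_P$ of $R$ is the field of bimodule homomorphisms $f\colon I\to R$ defined on non-zero ideals $I$, two being identified if they agree on a non-zero ideal~\cite{Martindale},~\cite[Chapter~7]{Bresar}. Such an $f$ defines an endomorphism $\zeta$ of $M=IM$ by
\[\zeta\Bigl(\sum a_jm_j\Bigr)=\sum f(a_j)m_j\qquad(a_j\in I).\]
This is well defined because $b\sum f(a_j)m_j=f(b)\sum a_jm_j$ for $b\in I$. The map $\zeta$ commutes with $\Delta$, so $\Delta$ is a $Z$-algebra. Let $RZ$ be the algebra of operators generated by $R$ and $Z$. It does not depend on $M$. Indeed, if $f_i$ represents $\zeta_i$, then $\sum a_i\zeta_i=0$ if and only if $\sum a_if_i$ vanishes on a non-zero ideal.

The first lemma is a form of a well-known result of Martindale~\cite{Martindale}.

\begin{Lemma}\label{martindale}
Every non-zero ideal of $RZ\otimes_Z\Delta$ contains an element $a\otimes1$ with $0\neq a\in R$.
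\end{Lemma}
\begin{proof}
Choose a non-zero element $c=\sum_{i=1}^na_i\otimes\delta_i$ of the ideal with $n$ minimal. The $\delta_i$ are then independent over $Z$. There is a non-zero ideal $I$ of $R$ with $a_iI\subseteq R$ for all $i$, and $a_1I\neq0$ since $IM=M$. Multiplying $c$ by an element of $I$, we may assume that all $a_i\in R$ and $a_1\neq0$.

If $\sum_jx_ja_1y_j=0$ with $x_j,y_j\in R$, then $\sum_jx_jcy_j=0$ by minimality, and so $\sum_jx_ja_iy_j=0$ for all $i$. Hence $a_1\mapsto a_i$ extends to a bimodule homomorphism $Ra_1R\to R$, that is, $a_i\in Za_1$. Thus $c=a_1\otimes\delta$ with $\delta\neq0$, and we multiply by $1\otimes\delta\inv$.
\end{proof}

\begin{Lemma}\label{multiplicity}
Suppose that $R$ has zero socle and let $B\subseteq R$ be a good subalgebra. Then $C=BZ\otimes_Z\Delta$ is semisimple artinian, and each simple $C$-module occurs in $M$ with countably infinite multiplicity.
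\end{Lemma}
\begin{proof}
The ring $C$ is a quotient of $B\otimes\Delta$, so it is semisimple and its simple modules are finite dimensional over $\Delta$. The isotypic components of $M$ are the spaces $zM$ with $z$ a primitive central idempotent of $C$.

The elements of $RZ\otimes_Z\Delta$ that map $M$ into a finite dimensional $\Delta$-subspace form an ideal. It meets $R$ trivially because the socle is zero, and hence it is zero by Lemma~\ref{martindale}. So each $zM$ is infinite dimensional over $\Delta$. Its dimension is countable since $M$ is a quotient of $A$.
\end{proof}

\subsection{Uniqueness}
We next show that a symmetry of a finite piece of a module can be implemented by a unit that does not disturb a given good subalgebra.

\begin{Lemma}\label{transitivity}
Let $B\subseteq A^1$ be a good subalgebra and let $N_1,\ldots,N_r$ be pairwise non-isomorphic simple modules with endomorphism algebras $\Delta_i$. Let $W_i\subseteq N_i$ be a $B\otimes\Delta_i$-submodule of finite dimension over $\Delta_i$, and let $\tau_i\colon W_i\to N_i$ be injective and $B\otimes\Delta_i$-linear. Then there is a unit $v\in A^1$ that commutes with $B$ and acts on each $W_i$ as $\tau_i$.
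\end{Lemma}
\begin{proof}
The density theorem, applied to $N_1\oplus\cdots\oplus N_r$, provides $a\in A^1$ acting on each $W_i$ as $\tau_i$. With the notation of~\eqref{separable}, put $c=\sum x_kay_k$. Then $c$ commutes with $B$, and for $w\in W_i$ we have
\[cw=\sum x_k\tau_i(y_kw)=\sum x_ky_k\tau_i(w)=\tau_i(w).\]
In the same way we find $c'$ that commutes with $B$ and acts on each $\tau_i(W_i)$ as $\tau_i\inv$.

The unital subalgebra $C$ generated by $c$ and $c'$ is finite dimensional. Let $L$ be the left ideal of those of its elements that kill all the $W_i$. As $1-c'c\in L$, we have $Cc+L=C$. Bass's lemma~\cite[(20.9)]{Lam1} states that in a semilocal ring this equality forces $c+L$ to contain a unit. Any such unit will do.
\end{proof}

\begin{Thm}\label{unique}
Let $(M_i)$ and $(N_i)$ be families of simple $A$-modules with the same countable index set, each consisting of pairwise non-isomorphic modules. The following are equivalent:
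\begin{enumerate}
\item there is a locally inner automorphism $\alpha$ with $M_i\cong N_i^\alpha$ for all $i$;
\item for each $i$, the modules $M_i$ and $N_i$ have the same annihilator $P_i$, and their endomorphism algebras are isomorphic over $Z_{P_i}$.
\end{enumerate}
\end{Thm}
\begin{proof}
If $\alpha$ is locally inner, then $N$ and $N^\alpha$ have the same annihilator $P$ and the same endomorphisms. Let $f\colon I\to R_P$ represent $\zeta\in Z_P$ and let $a\in I$. A single unit implements $\alpha$ on both $a$ and $f(a)$, whence $\alpha(f(a))=f(\alpha(a))$. So $\zeta$ acts in the same way on $N$ and on $N^\alpha$. Thus (1) implies (2).

Assume (2). We identify both $\End_A(M_i)$ and $\End_A(N_i)$ with one algebra $\Delta_i$ as follows. If $R_{P_i}$ has non-zero socle, we use an isomorphism $M_i\cong N_i$. Otherwise we use the given $Z_{P_i}$-isomorphism. Trivially in the first case, and by Lemma~\ref{multiplicity} in the second,
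\begin{equation}\label{localiso}
M_i\cong N_i\ \text{as $B\otimes\Delta_i$-modules, for every good $B\subseteq A^1$.}
\end{equation}

By a \emph{partial conjugacy} $(B,u,W,\theta)$ we mean the following data:
\begin{itemize}
\item a good subalgebra $B$ and a unit $u$ of $A^1$;
\item $B\otimes\Delta_i$-submodules $W_i\subseteq M_i$ of finite dimension over $\Delta_i$, almost all zero;
\item injective $\Delta_i$-linear maps $\theta_i\colon W_i\to N_i$ with $\theta_i(bw)=ubu\inv\theta_i(w)$ for $b\in B$ and $w\in W_i$.
\end{itemize}
We say that $(B',u',W',\theta')$ \emph{extends} it if $B\subseteq B'$, conjugation by $u'$ and by $u$ agree on $B$, and each $\theta_i'$ extends $\theta_i$.

We claim that, given $a\in A^1$ and $m\in M_j$, there is an extension with $a\in B'$ and $m\in W'_j$. Choose a good subalgebra $B'$ containing $B$ and $a$. Put $W_j'=B'(W_j+\Delta_jm)$ and $W_i'=B'W_i$ for $i\neq j$. By~\eqref{localiso} there are $B'\otimes\Delta_i$-isomorphisms $\psi_i\colon M_i\to N_i$. The maps
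\[u\inv\theta_i\psi_i\inv\colon\psi_i(W_i)\to N_i\]
are injective and $B\otimes\Delta_i$-linear, so Lemma~\ref{transitivity} implements all of them by one unit $v$ commuting with $B$. Set $u'=uv$ and $\theta_i'=uv\psi_i|_{W_i'}$. For $b\in B'$ we have $\theta'_i(bw)=u'b(u')\inv\theta_i'(w)$. The choice of $v$ shows that this partial conjugacy extends the given one, proving the claim.

The inverse $(uBu\inv,u\inv,\theta(W),\theta\inv)$ is a partial conjugacy from $(N_i)$ to $(M_i)$, and inversion respects extensions. So we may equally well put a given element of $A^1$ into $u'B'(u')\inv$ and a given element of $N_j$ into $\theta'_j(W_j')$.

Start from $(K,1,0,0)$ and alternate the two kinds of extension, running through countable bases of $A^1$ and of all the modules. The union is a locally inner automorphism $\alpha$ of $A^1$, together with linear bijections $\theta_i\colon M_i\to N_i$ satisfying $\theta_i(am)=\alpha(a)\theta_i(m)$. Since $\alpha$ preserves the ideal $A$, this proves (1).
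\end{proof}

\subsection{Existence}
It remains to see which endomorphism algebras occur. The construction is reminiscent of that of finitely correlated states~\cite{FNW}.

\begin{Thm}\label{exist}
Let $P$ be a primitive ideal of $A$ such that $R=R_P$ has zero socle, and put $Z=Z_P$. Every admissible division algebra $\Delta$ over $Z$ is $Z$-isomorphic to the endomorphism algebra of a simple module with annihilator $P$.
\end{Thm}
\begin{proof}
Fix a faithful simple $R$-module $N$, with endomorphism algebra $\Delta_0$, and put $\Gamma=\Delta^{\mathrm{op}}$. A \emph{stage} is a pair $(B,U)$, where $B\subseteq R$ is good and $U\subseteq N$ is a $BZ$-submodule that is finite dimensional over $Z$ and faithful over $B$. To it we attach the $BZ$-$\Gamma$-bimodule $W=U\otimes_Z\Gamma$.

We claim that, given a stage, an element $b\in R$ and $\tau\in\End_\Gamma(W)$, there are a stage $(B',U')$ with $B\cup\{b\}\subseteq B'$, a bimodule embedding $\iota\colon W\to W'$ and an element $a\in B'$ with $a\iota(w)=\iota(\tau w)$ for all $w\in W$.

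We have $\End_\Gamma(W)=\End_Z(U)\otimes_Z\Gamma$, with $\Gamma$ acting on itself by left multiplication. So $\tau\in\End_Z(U)\otimes_Z\Gamma_0$ for some non-zero $Z$-subalgebra $\Gamma_0\subseteq\Gamma$ with a finite $Z$-basis $\gamma_1,\ldots,\gamma_k$. By Lemma~\ref{multiplicity}, the $BZ\otimes_Z\Delta_0$-module $U^k\otimes_Z\Delta_0$ embeds in $N$. This gives $BZ$-linear maps $\iota_1,\ldots,\iota_k\colon U\to N$ such that, for a $Z$-basis $(u_t)$ of $U$, the vectors $\iota_j(u_t)$ are independent over $\Delta_0$. Define an embedding $\iota\colon W\to N\otimes_Z\Gamma$ by
\[\iota(u\otimes\gamma)=\sum_j\iota_j(u)\otimes\gamma_j\gamma.\]

Suppose first that $\tau=\tau_0\otimes\lambda$ with $\lambda\in\Gamma_0$, and write $\gamma_j\lambda=\sum_hc_{jh}\gamma_h$ with $c_{jh}\in Z$. By density there is $a\in R$ with $a\iota_h(u_t)=\sum_jc_{jh}\iota_j(\tau_0u_t)$ for all $h$ and $t$. Then, for $u\in U$,
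\[a\iota(u\otimes\gamma)=\sum_{j,h}c_{jh}\iota_j(\tau_0u)\otimes\gamma_h\gamma=\sum_j\iota_j(\tau_0u)\otimes\gamma_j\lambda\gamma=\iota(\tau(u\otimes\gamma)).\]
A general $\tau$ is a sum of such terms, and we add the corresponding elements $a$. Now take a good $B'$ containing $B$, $a$ and $b$. Let $U'$ be the $B'Z$-submodule generated by the $\iota_j(U)$ and by finitely many further vectors, chosen so that $B'$ acts faithfully. This proves the claim.

Iterating, we obtain stages $(B_n,U_n)$ with $\bigcup B_n=R$ and embeddings $W_1\to W_2\to\cdots$. Each $\End_\Gamma(W_n)$ has countable dimension over $K$, and its elements extend to $\Gamma$-linear endomorphisms of every later $W_l$. So we can arrange that each member of a $K$-basis of each $\End_\Gamma(W_n)$ is treated at some step.

The limit $M=\varinjlim W_n$ is an $R$-$\Gamma$-bimodule, faithful over $R$, and every $\Gamma$-linear endomorphism of every $W_n$ is induced by an element of $R$. Hence $R$ is a dense ring of $\Gamma$-linear transformations of $M$. It follows that $M$ is simple and $\End_R(M)=\Gamma^{\mathrm{op}}=\Delta$. Finally, if $f$ represents $\zeta\in Z$, then each identity $\zeta a=f(a)$ holds on $N$ and hence on $W_n$ for all large $n$. So the $Z$-algebra structure on $\End_R(M)$ is the given one.
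\end{proof}

\section{Irreducible representations}\label{s:irreps}

\subsection{Irreducible representations of ample groupoids}
To apply Theorem~\ref{unique} we need a supply of induced modules with a given annihilator. Inducing from a stalk is the method of~\cite{St21}, where one passes to a simple quotient of the stalk when there is one. Under our hypothesis any simple subquotient works.

\begin{Prop}\label{sameann}
Let $\G$ be an ample groupoid and $M$ a simple $K\G$-module with annihilator $P$. Suppose that $K\G/P$ has a non-zero locally separable ideal $I_0/P$. If $x\in\supp(m)$ for some $m\in M$, then there is a simple $KG_x$-module $V$ such that $\Ind_x(V)$ has annihilator $P$.
\end{Prop}
\begin{proof}
Let $\mathscr O$ be the orbit of $x$. Let $F$ be the space of finitely supported functions on $d\inv(\mathscr O)$, with its basis of point masses $\delta_g$. Convolution makes $F$ a $K\G$-bimodule.

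We first check that $IF=FI$ for each ideal $I$ of $K\G$. If $a\in I$, then $a\delta_g$ is a finite sum of terms $\delta_ya\delta_g$ with $y\in\mathscr O$. Since $\delta_ya$ has finite support, there is $W\in\mathscr N_{r(g)}$ with $\delta_ya\delta_{r(g)}=\delta_ya\chi_W$. For a compact slice $U$ containing $g$ we get $\delta_ya\delta_g=\delta_ya\chi_W\chi_U\in FI$. The reverse inclusion is symmetric.

Put $N=F\otimes_{K\G}M$. By the above, $IN$ is the image of $F\otimes IM$. Hence $PN=0$, while $IN=N$ for every ideal $I\not\subseteq P$. Composition of arrows gives an isomorphism $F\cong KL_x\otimes_{KG_x}Kr\inv(x)$, so $N\cong\Ind_x(M_x)$ with $M_x=Kr\inv(x)\otimes_{K\G}M$. Lemma~\ref{vanish} shows that $M_x=\varinjlim\chi_UM$, and this is non-zero because $x\in\supp(m)$.

Let $V$ be a simple subquotient of $M_x$. By exactness, $\Ind_x(V)$ is a subquotient of $N$, so its annihilator $P'$ contains $P$. Suppose $P'\neq P$. Then $I=P'\cap I_0$ properly contains $P$, as $P$ is prime. So each $n\in N$ has the form $\sum a_jn_j$ with $a_j\in I$. The images of the $a_j$ lie in a finite dimensional separable subalgebra $B$ of $I_0/P$, and the identity of the ideal $B\cap(I/P)$ of $B$ fixes $n$. Thus $n\in P'n$ for all $n\in N$. This property passes to subquotients, giving the contradiction $\Ind_x(V)=0$.
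\end{proof}

Suppose that $J\subseteq I$ are ideals of $K\G$. A simple $K\G$-module $M$ with $JM=0\neq IM$ is simple over $I/J$. Since $IM=M$, an $I$-linear map between two such modules is $K\G$-linear. So nothing is lost by restricting to $I/J$; compare~\cite{CSvW}.

\begin{Thm}\label{groupoidthm}
Let $K$ be algebraically closed and $\G$ a second countable ample groupoid. Let $J\subseteq I$ be ideals of $K\G$ such that $A=I/J$ is locally separable. Let $(M_i)$ be a countable family of simple $K\G$-modules with $JM_i=0\neq IM_i$. Then there are spectral simple modules $N_i$, with the same annihilators as the $M_i$, and a locally inner automorphism $\alpha$ of $A$ such that $M_i\cong N_i^\alpha$ as $A$-modules for all $i$.
\end{Thm}
\begin{proof}
We may assume that the $M_i$ are pairwise non-isomorphic. Fix a primitive ideal $P$ and consider those $M_i$ with annihilator $P$. If all of them are spectral, put $N_i=M_i$ for these indices.

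Otherwise one of them contains a vector with uncountable support, by Lemma~\ref{support}. This support meets infinitely many orbits. The ideal $(I+P)/P$ is a non-zero quotient of $A$ and so is locally separable. Proposition~\ref{sameann} now yields spectral simple modules with annihilator $P$ induced from infinitely many distinct orbits. Assign modules from distinct orbits to the indices under consideration.

The resulting $N_i$ are pairwise non-isomorphic by Theorem~\ref{steinberg}. Over $A$, the modules $M_i$ and $N_i$ are simple with the same annihilator, and both have endomorphism algebra $K$. Theorem~\ref{unique} completes the proof.
\end{proof}

\subsection{Irreducible representations of inverse semigroups}
We can now state the classification theorem.

\begin{Thm}\label{main}
Let $S$ be a countable, locally finite inverse semigroup and let $K$ be a field in which the order of every finite subgroup of $S$ is invertible.
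\begin{enumerate}
\item The primitive ideals of $KS$ are the annihilators of the modules $\Ind_\p(V)$, where $\p\in\wh E$ and $V$ is a simple $KG_\p$-module.
\item Two simple $KS$-modules are conjugate if and only if they have the same annihilator $P$ and their endomorphism algebras are isomorphic over $Z_P$.
\item If $KS/P$ has non-zero socle, there is just one simple module with annihilator $P$. Otherwise, the conjugacy classes of simple modules with annihilator $P$ are in bijection with the isomorphism classes of admissible division $Z_P$-algebras.
\item If $K$ is algebraically closed, then conjugacy classes of simple modules correspond to primitive ideals, and every simple module is conjugate to some $\Ind_\p(V)$. Given countably many simple modules, there is a locally inner $\alpha$ such that all of them are spectral with respect to the isomorphism $\Theta\alpha\colon KS\to K\G(S)$.
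\end{enumerate}
\end{Thm}
\begin{proof}
If $T$ is a finite inverse subsemigroup of $S$, then $KT$ is a product of matrix algebras over the algebras of its maximal subgroups (see~\cite{St10}). It is separable by Maschke's theorem. So $KS$ is locally separable of countable dimension. Item (1) follows from Proposition~\ref{sameann} and Theorem~\ref{steinberg}, and items (2) and (3) from Theorems~\ref{unique} and~\ref{exist}. Item (4) follows from (2) and Theorem~\ref{groupoidthm} with $I=KS$ and $J=0$.
\end{proof}

Taking $J$ to be the annihilator of a single module gives a statement with no hypothesis on the local structure of $S$ or on the characteristic.

\begin{Cor}\label{anyS}
Let $K$ be algebraically closed, $S$ a countable inverse semigroup and $M$ a simple $KS$-module. Suppose that the image of $KS$ in $\End_K(M)$ has a non-zero locally separable ideal $A$. Then $M$ is conjugate, as an $A$-module, to a spectral simple $KS$-module with the same annihilator.
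\end{Cor}

If $M$ is finite dimensional, then $A$ is a matrix algebra and the automorphism is inner. In this setting we thus recover Steinberg's result that $M$ is itself spectral.

When the subgroups are trivial, the classification can be read off from the action on $\wh E$, whatever the field.

\begin{Cor}\label{combinatorial}
Let $S$ be a countable, locally finite inverse semigroup with trivial subgroups and let $K$ be any field. The conjugacy classes of simple $KS$-modules are in bijection with the pairs $(Y,\Delta)$, where $Y\subseteq\wh E$ is an orbit closure and $\Delta$ is an admissible division $K$-algebra, taken up to isomorphism, with $\Delta=K$ if $Y$ has an isolated point. A simple module is conjugate to a spectral one if and only if its endomorphism algebra is $K$.
\end{Cor}
\begin{proof}
Each $s\in S$ satisfies $s^n=s^{n+1}$ for some $n$, so all isotropy groups are trivial. Then $(r,d)$ is injective, so $\G(S)$ is Hausdorff and the elements of $K\G(S)$ are locally constant. The spectral simple modules are the permutation modules $K\mathscr O$ of the orbits. They have endomorphism algebra $K$, and hence $Z_P=K$ for all primitive ideals $P$.

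The matrix entries of $a$ on $K\mathscr O$ are its values on $d\inv(\mathscr O)$, which is dense in $d\inv(Y)$ for $Y=\overline{\mathscr O}$. So the annihilator of $K\mathscr O$ consists of the functions vanishing on $d\inv(Y)$. It depends only on $Y$, and it determines $Y$.

If $Y$ has an isolated point, then some $\chi_U$ has rank one on $K\mathscr O$. If not, then any $a$ acting non-trivially has infinitely many non-zero entries, only finitely many of which lie in each row or column. It therefore has infinite rank. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{The converse}
The obstruction to twisting is flatness. Steinberg and van Wyk~\cite{SvW} showed that $S$ is locally finite if $KS$ is von Neumann regular. We need the same conclusion under the weaker assumption that the simple modules are flat; see~\cite{AHL} for the corresponding result on Leavitt path algebras.

\begin{Prop}\label{notflat}
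If an inverse semigroup $S$ is not locally finite, then $KS$ has a simple module that is not flat.
\end{Prop}
\begin{proof}
Let $T\subseteq S$ be an infinite subsemigroup generated by a finite set $\Lambda=\Lambda^*$. The germs of elements of $T$ form a subgroupoid $\mathscr H$ of $\G(S)$, whose unit space $X_0=\bigcup_{s\in\Lambda}D(s^*s)$ is compact open. For $\p\in X_0$, let $h(\p)$ be the number of arrows of $\mathscr H$ with domain $\p$.

We claim that the sets $\{\p\mid h(\p)\leq k\}$ are open. Suppose that $[t_1,\p],\ldots,[t_n,\p]$ are all the arrows of $\mathscr H$ with domain $\p$, where $t_1$ is idempotent. For $s\in\Lambda$, the germ $[st_j,\p]$ is either undefined or equal to some $[t_l,\p]$. These finitely many conditions persist at all $\psi$ near $\p$. So the $[t_j,\psi]$ exhaust the arrows of $\mathscr H$ with domain $\psi$, as claimed.

Next, $h$ is unbounded. Otherwise, evaluation at the points $\p_e$ gives a common bound $k$ on the sizes of the sets $\{t\in T\mid t^*t=e\}$. The Sch\"utzenberger representations of $T$, by left multiplication on these sets, separate its elements. But $T$ has only finitely many homomorphisms into the monoid of partial bijections of a $k$-element set, so $T$ would be finite. By compactness, $Y=\{\p\mid h(\p)=\infty\}$ is non-empty. It is also closed and $\mathscr H$-invariant.

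Let $S$ act on $K^{\wh E}$ by $(sf)(\psi)=f(s^*\psi)$ for $\psi\in D(ss^*)$, and $(sf)(\psi)=0$ otherwise. For a compact open $W\subseteq\wh E$, the element $\chi_W$ acts by pointwise multiplication. The function $f=\chi_Y$ is fixed by $\chi_{X_0}$ and is killed by $s-ss^*$ for each $s\in\Lambda$. Let $M$ be a simple quotient of the cyclic module $KS\cdot f$ and let $m\neq0$ be the image of $f$. Then $\supp(m)\subseteq Y$.

Suppose that $M$ is flat. The equational criterion~\cite[(4.24)]{Lam2} allows us to write $m=\sum a_jm_j$ with $a_j\in(KS)^1$ and $(s-ss^*)a_j=0$ for all $s\in\Lambda$. Writing $m_j=b_jm$ with $b_j\in KS$, we obtain $a=\sum a_jb_j\in KS$ with
\[am=m,\qquad sa=ss^*a\quad(s\in\Lambda).\]
Viewing $a$ as a function on $\G(S)$, the second condition says that $a(g'g)=a(g)$ whenever $g'$ is a germ of a generator. The same then holds for all $g'\in\mathscr H$ composable with $g$.

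If $r(g)\in Y$, there are infinitely many such arrows $g'g$, all with domain $d(g)$. Hence $a(g)=0$. By Lemma~\ref{vanish}, each $y\in Y$ has a neighborhood $U$ with $\chi_Um=\chi_Uam=0$. Thus $\supp(m)=\emptyset$, contradicting Lemma~\ref{support}.
\end{proof}

\begin{Thm}\label{converse}
Let $K$ be algebraically closed and $S$ a countable inverse semigroup. Suppose that each isotropy group of $\G(S)$ is locally finite, with the orders of its elements invertible in $K$. The following are equivalent:
\begin{enumerate}
\item $S$ is locally finite;
\item every simple $KS$-module is conjugate to a spectral module;
\item every simple $KS$-module is the twist of a spectral module by some automorphism of $KS$;
\item every simple $KS$-module is flat.
\end{enumerate}
\end{Thm}
\begin{proof}
The maximal subgroups of $S$ are isotropy groups, so (1) implies (2) by Theorem~\ref{main}. Clearly (2) implies (3).

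Each $KG_\p$ is locally separable, hence von Neumann regular, and so all its modules are flat. Since $KL_\p$ is flat over $KS$ by Lemma~\ref{vanish}, every module $KL_\p\otimes_{KG_\p}V$ is flat. Twisting preserves flatness, so (3) implies (4). Finally, (4) implies (1) by Proposition~\ref{notflat}.
\end{proof}

Some assumption on the isotropy is needed for the converse, because every non-zero module over a group is spectral. The assumption holds, over every field, when each element of $S$ satisfies an equation $s^n=s^{n+1}$.

\begin{Example}[Square-free words]
Let $(w_n)_{n\in\mathbb Z}$ be a square-free word on three letters. For each letter $a$, let $s_a$ be the partial map $n\mapsto n+1$ of $\mathbb Z$ defined where $w_n=a$. Let $S$ be the inverse semigroup that these maps generate. It is infinite, and each of its elements $s$ is a restriction of a translation $n\mapsto n+k$. If $k\neq0$, then the word read between $n$ and $n+k$ is the same for all $n$ in the domain of $s$, and so $s^2=0$. Hence $s^2=s^3$ for all $s\in S$. By Theorem~\ref{converse}, some simple $\mathbb CS$-module remains non-spectral under every automorphism.
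\end{Example}

\subsection{Examples}
The remaining hypotheses of Theorem~\ref{main}(4) can all be tested on one family. Let $\Sigma$ be a finite alphabet, let $X=\Sigma^{\mathbb N}$ and let $H$ be a subgroup of the locally finite group $\mathrm{Sym}(\Sigma)^{\mathbb N}$. For $h\in H$ and words $u,v$ of the same length $n$, define a bijection $[u,h,v]\colon vX\to uX$ between cylinders. It replaces the prefix $v$ by $u$ and applies $h_i$ to the $i$th letter for each $i>n$. Together with the empty map, these maps form a locally finite inverse monoid $S(\Sigma,H)$.

Its non-zero idempotents are the identity maps of cylinders. So $\wh E$ consists of the constant character, the finite words and the points of $X$. The orbits outside $X$ are finite, and each isotropy group is a quotient of a subgroup of $H$.

We write $C(X,V)$ for the space of locally constant functions from $X$ to a vector space $V$. The natural module $C(X,K)$ is simple, since a non-zero submodule contains the characteristic function of one cylinder, and hence of all cylinders.

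\begin{Example}[The field]
Take $\Sigma=\{0,1\}$ and $H=1$. The orbit closures are the constant character, the sets $\Sigma^n$ and $X$. So Corollary~\ref{combinatorial} gives exactly one conjugacy class of infinite dimensional simple modules for each admissible $\Delta$.

Over an algebraically closed field, all infinite dimensional simple modules are therefore twists of a single permutation module. Among them is $C(X,K)$, which is not spectral because its non-zero elements have infinite support. Thus twisting is really necessary, and no one automorphism makes all simple modules spectral.

If $K$ is not algebraically closed, take $\Delta$ to be a proper finite extension of $K$. The corresponding module is not the twist of a spectral module by any automorphism, as twisting does not change the endomorphism algebra.
\end{Example}

\begin{Example}[Countability]
Take $\Sigma=\{0,1\}$, $H=\mathrm{Sym}(\Sigma)^{\mathbb N}$ and $K=\mathbb C$. Now $X$ is a single orbit, and the isotropy groups are elementary abelian $2$-groups. So the dimension of a spectral simple module is either finite or uncountable. The simple module $C(X,\mathbb C)$ has countably infinite dimension, and hence is not a twist of any of them.
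\end{Example}

\begin{Example}[The characteristic]
Let $K$ have characteristic $p$ and let $\Sigma=\{0\}\cup(\{1,2\}\times\mathbb Z/p)$. Let $H$ be generated by the element $g$ that, in every position, fixes $0$ and sends $(i,j)$ to $(i,j+1)$. We view $g$ as a unit of the countable monoid $S=S(\Sigma,H)$. For a module $M$, put
\[t(M)=\dim_K\bigl(M^g/(1+g+\cdots+g^{p-1})M\bigr),\]
where $M^g$ is the space of fixed vectors. Conjugate modules have isomorphic restrictions to $\langle g\rangle$, and so the same value of $t$.

The isotropy groups have order $1$ or $p$. Hence an infinite dimensional spectral simple module is the permutation module of an orbit in $X$. For such a module, $t$ counts the fixed points of $g$ in the orbit. So $t\leq1$, as $g$ fixes only the point $000\cdots$.

Define a monoid homomorphism $c\colon\Sigma^*\to GL_2(K)$ by
\[c(0)=1,\qquad c(1,j)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad c(2,j)=\begin{pmatrix}1&0\\1&1\end{pmatrix}.\]
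Let $s=[u,h,v]$ act on $f\in M=C(X,K^2)$ by $(sf)(sx)=c(u)c(v)\inv f(x)$ for $x\in vX$, with $sf=0$ off $uX$. The matrix $c(u)c(v)\inv$ is unchanged when $s$ is restricted to a smaller cylinder, so this makes $M$ a $KS$-module.

A non-zero submodule contains functions $\chi_{vX}\xi$ with $\xi\neq0$ and $v$ arbitrarily long. For $|w|=2$ and $|u|=|v|+2$, the element $[u,1,vw]$ sends this function to $\chi_{uX}c(u)c(w)\inv c(v)\inv\xi$. The matrices $c(w)\inv$ span $M_2(K)$, and so $M$ is simple.

Evaluation at $000\cdots$ maps $M^g$ onto $K^2$ and kills $(1+g+\cdots+g^{p-1})M$. Thus $t(M)\geq2$, and $M$ is not conjugate to a spectral module.
\end{Example}

\end{document}
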